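# Stochastic gradient descent–ascent trains vanilla GANs to the minimax rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal rates for generative adversarial networks (GANs) are known for exact solutions of constrained nonconvex minimax problems. We prove such a rate for the output of the training algorithm. Let $\mathsf p^*$ be a positive density on the $d$-dimensional torus with Sobolev smoothness $\beta>d/2+2$. We train a generator and a discriminator with Fourier features by simultaneous stochastic gradient descent–ascent on the original GAN loss. The ratio of the learning rates does not depend on the sample size $n$, and there is no penalty, projection or warm start. After $O(n\log n)$ steps with batch size one, the averaged generator is within Jensen–Shannon divergence $O(n^{-2\beta/(2\beta+d)})$ of $\mathsf p^*$. This is the minimax rate, with no logarithmic loss. Every iterate is a diffeomorphism whose density is bounded above and below, so mode collapse does not occur.

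## 1 Introduction

Suppose that $X_1,\dots,X_n$ are independent observations with an unknown density $\mathsf p^*$ on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. A generative adversarial network (Goodfellow et al., 2014) estimates $\mathsf p^*$ by the density $\mathsf p_w$ of $g_w(Y)$, where $Y$ is uniform and $g_w$ is a network called the generator. A second network $D_\theta$, the discriminator, tries to tell generated points from observed ones. The vanilla GAN is the game
$$
\min_w\max_\theta\ \frac1n\sum_{i=1}^n\mathsf E_Y\,\ell(w,\theta;X_i,Y),\qquad
\ell(w,\theta;x,y)=\log D_\theta(x)+\log\big(1-D_\theta(g_w(y))\big).\tag{1.1}
$$

The statistical theory of GANs concerns solutions of such games. Following Biau et al. (2020) and Liang (2021), Puchkin et al. (2024) proved that a solution of the vanilla game attains the rate $(\log n/n)^{2\beta/(2\beta+d)}$ in Jensen–Shannon (JS) divergence for $\beta$-smooth densities. Stéphanovitch et al. (2024) obtained nearly optimal rates for Wasserstein GANs, and Kunkel and Trabs (2024) bounded the Wasserstein risk of vanilla GANs. These estimators are global optimizers of nonconvex problems. Moreover, Puchkin et al. (2024) optimize only over generators with well-conditioned Jacobians, which excludes mode collapse by assumption. They point to the difficulties of actual training, and to mode collapse in particular, as what the theory leaves out. The negative results of Arora et al. (2017) and Chen et al. (2022) give a further reason to study the algorithm itself.

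Much less is known about training. Nagarajan and Kolter (2017), Heusel et al. (2017), Mescheder et al. (2018), Fiez and Ratliff (2020) and Khrulkov et al. (2021) study convergence near an equilibrium. Global guarantees exist for special parametric targets: mixtures of two Gaussians (Li et al., 2018), one-layer generators (Lei et al., 2020; Kontonis et al., 2020), and a hierarchical sparse-coding model learned layer by layer (Allen-Zhu and Li, 2023).

Two works on nonparametric targets are closest to ours. Huang and Zhang (2023) prove convergence of the JS gradient flow, which corresponds to infinitely many observations, infinitely wide networks and an infinitely fast discriminator. Yang and E (2021) obtain finite-sample bounds for gradient training after replacing the generator by a density, which makes the problem convex. To our knowledge, no published result shows that gradient descent–ascent on (1.1) attains a nonparametric minimax rate.

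**Contributions.**

- We prove that simultaneous gradient descent–ascent on the population loss converges exponentially fast (Theorem 1). The target is any smooth positive density, and the initial generator is any smooth diffeomorphism of the form identity plus a periodic map. It suffices that the discriminator be faster than the generator by a finite factor. Without such a condition, the dynamics can become singular in finite time (Proposition 1).
- We prove that $O(n\log n)$ stochastic gradient steps on (1.1) produce weights $\widehat w$ with
$$\mathrm{JS}(\mathsf p_{\widehat w},\mathsf p^*)\lesssim n^{-2\beta/(2\beta+d)}\tag{Theorem 2}$$
with high probability. A single pass through the data gives the rate $(\log n/n)^{2\beta/(2\beta+d)}$ (Corollary 1).
- We show that the Jacobian of the generator stays well conditioned throughout training, although the algorithm does not enforce this.

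In three respects our setting is narrower than that of Puchkin et al. (2024). The domain is periodic, we need $\beta>d/2+2$ instead of $\beta>2$, and the networks have one hidden layer whose weights are fixed. The loss is nevertheless nonconvex in $w$, and the generator moves a distance of order one, so the dynamics cannot be linearized at initialization.

## 2 Preliminaries and notations

**Jensen–Shannon divergence.** For densities $\mathsf p,\mathsf q$, let $\mathrm{JS}(\mathsf p,\mathsf q)=\frac12\mathrm{KL}(\mathsf p,\frac{\mathsf p+\mathsf q}2)+\frac12\mathrm{KL}(\mathsf q,\frac{\mathsf p+\mathsf q}2)$. It satisfies (see, e.g., Puchkin et al., 2024)
$$
\frac14\int\frac{(\mathsf p-\mathsf q)^2}{\mathsf p+\mathsf q}\le \mathrm{JS}(\mathsf p,\mathsf q)\le\frac{\log2}2\int\frac{(\mathsf p-\mathsf q)^2}{\mathsf p+\mathsf q}.\tag{2.1}
$$
We write $P$ for the law of $X_1$, $P_n$ for the empirical measure, and $PF=\int F\,dP$.

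**Norms.** The norm and inner product of $L_2(\mathbb T^d)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. With $\Lambda=(1-\Delta)^{1/2}$, the Sobolev norm is $\|F\|_r=\|\Lambda^rF\|$, with inner product $\langle\cdot,\cdot\rangle_r$. The Hölder norm of order $r$ is $|F|_r$; thus $|F|_0$ is the supremum norm. We have $|F|_r\lesssim\|F\|_{r'}$ for $r'>r+d/2$.

For $r>1$, we use the product, commutator and composition estimates (Kato and Ponce, 1988; Taylor, 2011, Chapter 13):
$$
\begin{aligned}
\|F_1F_2\|_r&\lesssim|F_1|_0\|F_2\|_r+\|F_1\|_r|F_2|_0,\\
\|[\Lambda^r,F_1]F_2\|&\lesssim|F_1|_1\|F_2\|_{r-1}+\|F_1\|_r|F_2|_0,\\
\|\Theta(F)\|_r&\lesssim1+\|F\|_r .
\end{aligned}\tag{2.2}
$$
In the last line, $F$ takes values in a fixed compact set near which $\Theta$ is smooth. We also use the interpolation inequalities
$$
\|F\|_{r-1}\le\epsilon\|F\|_r+C_\epsilon|F|_0,\qquad |F|_r\lesssim\|F\|_{-1}^{\vartheta}|F|_{r'}^{1-\vartheta}\quad(0\le r<r'),\tag{2.3}
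$$
where $\vartheta\in(0,1)$ depends on $r,r',d$.

**Trigonometric polynomials.** Let $V_K$ be the space of real trigonometric polynomials with frequencies in $\{-K,\dots,K\}^d$. Let $\Pi_K$ be the orthogonal projection onto $V_K$, and $\mathsf k_K$ its kernel. Then $\|\mathsf k_K(x,\cdot)\|^2=\dim V_K=(2K+1)^d$. For $0\le r\le r'$ and $\phi\in V_K$,
$$
\|F-\Pi_KF\|_r\lesssim K^{r-r'}\|F\|_{r'},\qquad\|\phi\|_r\lesssim K^r\|\phi\|,\qquad|\phi|_0\lesssim K^{d/2}\|\phi\|.\tag{2.4}
$$

**Generators and discriminators.** A generator is a map $g$ of the torus such that $g-\mathrm{id}$ is a periodic function with values in $\mathbb R^d$. If $\det\nabla g>0$, then $g$ is a covering of degree one, hence a diffeomorphism. In that case $g(Y)$ has density $\mathsf p_g=(1/\det\nabla g)\circ g^{-1}$.

We write discriminators as $D=\sigma(f)$, where $\sigma(u)=1/(1+e^{-u})$. Put $\Phi(u)=\log(1+e^u)$, so that $\Phi'=\sigma$ and $\log(1-D)=-\Phi(f)$. Finally, set
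$$v_f=\nabla[\Phi(f)]=\sigma(f)\nabla f .$$

**Neural networks.** The networks are
$$
g_w(y)=y+\sum_iw_i\varphi_i^G(y),\qquad D_\theta=\sigma(f_\theta),\qquad f_\theta(x)=\sum_i\theta_i\varphi_i^D(x).
$$
The weights $w_i\in\mathbb R^d$ and $\theta_i\in\mathbb R$ are unconstrained. Each hidden unit is a fixed multiple of $\cos(2\pi l_i\cdot x+b_i)$ with $l_i\in\mathbb Z^d$.

## 3 Training dynamics of vanilla GANs: global convergence

Consider first the population loss $\int\mathsf p^*\log\sigma(f)-\int\Phi(f(g(y)))\,dy$. Gradient descent in $g$ and ascent in $f$, both in $L_2$, give
$$
\partial_tg_t=v_{f_t}\circ g_t,\qquad \tau\,\partial_tf_t=(1-\sigma(f_t))\mathsf p^*-\sigma(f_t)\mathsf p_t,\qquad\mathsf p_t=\mathsf p_{g_t}.\tag{3.1}
$$
Here $\tau>0$ is the learning rate of the generator divided by that of the discriminator. Fix $\beta>d/2+2$ and $H>1$.

**Assumption A$\mathsf p^*$.** The density satisfies $\|\mathsf p^*\|_\beta\le H$ and $\mathsf p^*\ge1/H$.

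**Assumption AI.** The initial pair does not depend on the data and satisfies $\|g_0-\mathrm{id}\|_{\beta+1}+\|f_0\|_{\beta+1}\le H$ and $\det\nabla g_0\ge1/H$.

Zero initial weights satisfy AI. The constant $H$ is arbitrary, so $\mathsf p_0$ need not be close to $\mathsf p^*$.

**Theorem 1.** *There are $\tau_0,\gamma>0$, depending only on $d,\beta,H$, with the following property. Let $\mathsf p^*,g_0,f_0$ be infinitely differentiable and satisfy A$\mathsf p^*$ and AI, and let $\tau\le\tau_0$. Then (3.1) has a global smooth solution. For all $t\ge0$,*
$$
\|g_t-\mathrm{id}\|_{\beta+1}\le C,\qquad\det\nabla g_t\ge1/C,\qquad
\|\mathsf p_t-\mathsf p^*\|_\beta+\|f_t\|_{\beta+1}+\|\partial_tg_t\|_\beta\le Ce^{-\gamma t},
$$
*where $C$ depends only on $d,\beta,H,\tau$.*

The generator has one more derivative than the density. This gain is needed for the optimal rate in Section 4.

For $\tau=0$, the discriminator is optimal, $f_t=\log(\mathsf p^*/\mathsf p_t)$, and (3.1) becomes the JS gradient flow studied by Huang and Zhang (2023):
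$$
\partial_t\mathsf p=\operatorname{div}\big(\mathsf p^*\nabla\log(1+\mathsf p/\mathsf p^*)\big).\tag{3.2}
$$
This equation is parabolic. For $\tau>0$, the system is hyperbolic, and the maximum principle and smoothing of (3.2) are lost. For instance, its linearization at $\mathsf p=\mathsf p^*\equiv1$, $f=0$ is the damped wave equation $4\tau\partial_t^2f+2\partial_tf=\Delta f$; Khrulkov et al. (2021) analyse such linearizations. In the nonlinear system, the waves can form shocks.

**Proposition 1.** *Let $d=1$ and $\mathsf p^*\equiv1$. For every $\tau>0$ there is a smooth diffeomorphism $g_0$ such that (3.1), started from $(g_0,0)$, has no global smooth solution.*

Thus the condition $\tau\le\tau_0(d,\beta,H)$ cannot be removed from Theorem 1. The proof of Proposition 1 is in Appendix C.

## 4 Nonparametric density estimation with trained GANs

The algorithm is simultaneous stochastic gradient descent–ascent. At step $k$, draw an index $i_k$ uniformly from $\{1,\dots,n\}$ and a point $Y_k$ uniformly from $\mathbb T^d$, independently of everything else. Set
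$$
w_{k+1}=w_k-\frac1n\nabla_w\ell(w_k,\theta_k;X_{i_k},Y_k),\qquad
\theta_{k+1}=\theta_k+\frac1{\tau n}\nabla_\theta\ell(w_k,\theta_k;X_{i_k},Y_k).\tag{4.1}
$$
After an even number $T$ of epochs, that is, after $N=nT$ steps, return
$$
\widehat w=\frac2N\sum_{k=N/2}^{N-1}w_k.\tag{4.2}
$$
Averaging of iterates is classical (Polyak and Juditsky, 1992) and is common in GAN training (Yazıcı et al., 2019).

**Assumption AN.** The units $\varphi_i^G$ belong to $V_M$, and the units $\varphi_i^D$ belong to $V_K$. The operators $S_G=\sum_i\varphi_i^G\otimes\varphi_i^G$ on $V_M$ and $S_D=\sum_i\varphi_i^D\otimes\varphi_i^D$ on $V_K$ are within $1/n$ of the identity in operator norm.

The real Fourier basis gives $S_G=I$ and $S_D=I$. Sufficiently wide random layers also satisfy AN. Indeed, take $m_0$ units with independent uniform frequencies and phases, and amplitude $(2\dim V_K/m_0)^{1/2}$. Then $\mathsf ES_D=I$. By Chebyshev's inequality in Hilbert–Schmidt norm, the condition on $S_D$ fails with probability at most $4n^2(\dim V_K)^2/m_0$. The same applies to $S_G$.

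### 4.1 Towards the rates of convergence: densities of regular generators

Put
$$
\nu=\frac{\beta-d/2-2}2,\qquad s=\beta-\nu>\frac d2+2,\qquad\kappa=\frac{\nu}{2(2\beta+d)} .
$$
Call a generator *$R$-regular* if $\|g-\mathrm{id}\|_s\le R$ and $\det\nabla g\ge1/R$. The next two lemmas are proved in Appendix B. Their constants depend only on $d,\beta,R$.

**Lemma 1.** *If $g$ and $g'$ are $R$-regular, then $1/C\le\mathsf p_g\le C$ and*
$$\|\mathsf p_g-\mathsf p_{g'}\|\le C\|g-g'\|_1,\qquad|\mathsf p_g-\mathsf p_{g'}|_0\le C|g-g'|_1 .$$

**Lemma 2.** *There are $A_1$ and $M_1$ with the following property. If $M\ge M_1$, $K\ge A_1M$, and $g$ is $R$-regular with $g-\mathrm{id}\in V_M^d$, then $\|\mathsf p_g-\Pi_K\mathsf p_g\|\le M^{-\beta}$.*

By Lemma 2, a regular generator cannot hide errors from a discriminator whose bandwidth is larger by a constant factor.

### 4.2 Rates of convergence for stochastic gradient descent–ascent

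**Theorem 2.** *Let $\beta>d/2+2$ and $\tau\le\tau_0(d,\beta,2H)$. There is $A_0=A_0(d,\beta,H,\tau)$ such that the following holds for every integer $A\ge A_0$ and all $n\ge n_0$. Assume A$\mathsf p^*$, AI and AN with*
$$
M=\lceil n^{1/(2\beta+d)}\rceil,\qquad K=AM,\qquad A\log n\le T\le n^\kappa .
$$
*Then, with probability at least $1-3n^{-2}$:*

*(i) for every $k\le N$, the generator $g_{w_k}$ is a $C$-regular diffeomorphism, and*
$$1/C\le\mathsf p_{w_k}\le C,\qquad|\mathsf p_{w_k}-\mathsf p^*|_0\le C\big(e^{-\gamma k/n}+n^{-\kappa}\big);$$

*(ii) the generator $g_{\widehat w}$ is a diffeomorphism, and*
$$\mathrm{JS}(\mathsf p_{\widehat w},\mathsf p^*)+\|\mathsf p_{\widehat w}-\mathsf p^*\|^2\le Cn^{-2\beta/(2\beta+d)} .$$

*Here $\gamma=\gamma(d,\beta,2H)$ is as in Theorem 1, while $C$ and $n_0$ depend only on $d,\beta,H,\tau,A$.*

Since $\mathrm{JS}\le\log2$, the JS bound also holds in expectation. No estimator has a better rate. The minimax $L_1$ risk under A$\mathsf p^*$ is known to be of order $n^{-\beta/(2\beta+d)}$ (see, e.g., Yang and Barron, 1999), and (2.1) gives $\mathrm{JS}(\mathsf p,\mathsf q)\ge\frac18(\int|\mathsf p-\mathsf q|)^2$.

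With Fourier bases and $T\asymp\log n$, training takes $O(n^{1+d/(2\beta+d)}\log n)=o(n^{3/2})$ operations. If each observation may be used only once, the rate loses a logarithm.

**Corollary 1.** *Let $T=2\lceil A\log n\rceil$ and $n'=\lfloor n/T\rfloor$. Run (4.1)–(4.2) with the parameters of Theorem 2 for sample size $n'$, but use $X_{k+1}$ at step $k$. For large $n$, with probability at least $1-3/(n')^2$,*
$$\mathrm{JS}(\mathsf p_{\widehat w},\mathsf p^*)\lesssim(\log n/n)^{2\beta/(2\beta+d)}.$$

## 5 Proofs of the main results

Section 5.1 proves Theorem 1 by comparing (3.1) with (3.2). Section 5.2 shows that the iterates (4.1) follow a solution of (3.1). Section 5.3 derives the rate from this fact.

### 5.1 Proof of Theorem 1

In Steps 1–4, the constants $c,C$ depend only on $d,\beta,H$, and $C_\gamma$ may also depend on $\gamma$. None of them depends on $\tau$. We abbreviate $\sigma=\sigma(f)$, $\sigma'=\sigma'(f)$ and $v=v_f$.

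**Step 1: local existence.** For $\beta>d/2+1$, the diffeomorphisms of Sobolev class $\beta$ form a topological group, which acts continuously on $H^\beta$ by composition (Inci et al., 2013, Theorem 1.2 and Appendix B). The maps allowed by AI form a compact subset of this group. The uniform boundedness principle therefore gives
$$
\|F\circ g_0\|_\beta+\|F\circ g_0^{-1}\|_\beta\le C\|F\|_\beta.\tag{5.1}
$$
In particular, $\|\mathsf p_0\|_\beta\le C$. Also $1/C\le\mathsf p_0\le C$.

Let $\psi=\Phi(f)$, so that $\sigma=1-e^{-\psi}$, and let $\Psi(x,\psi,\mathsf p)=\sigma((1-\sigma)\mathsf p^*(x)-\sigma\mathsf p)$. Then (3.1) implies
$$
\partial_t\mathsf p+v\cdot\nabla\mathsf p+\mathsf p\operatorname{div}v=0,\qquad
\tau\partial_tv+\sigma^2\nabla\mathsf p=\nabla_x\Psi+(\partial_\psi\Psi)v,\qquad
\tau\partial_t\psi=\Psi.\tag{5.2}
$$
Dividing the first equation by $\mathsf p$ and the second by $\sigma^2$ gives a symmetric hyperbolic system on $\{\mathsf p>0,\psi>0\}$. It has a unique smooth local solution. This solution continues as long as it is bounded in $C^1$ and stays in a compact subset of the state space (Majda, 1984, Chapter 2; Taylor, 2011, Chapter 16).

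The relation $v=\nabla\psi$ is preserved, because $\tau\partial_t(v-\nabla\psi)=(\partial_\psi\Psi)(v-\nabla\psi)$. Composing the flow of $v$ with $g_0$ thus yields a solution of (3.1).

**Step 2: the limiting equation.** We need two facts about (3.2), proved in Appendix A.1.

**Lemma 3.** *Let $\mathsf p_t,\mathsf p_t'$ be smooth positive densities bounded by $B'$. Suppose that $\mathsf p'$ solves (3.2), and that $\mathsf p$ solves (3.2) with an extra term $\operatorname{div}e_t$ on the right. Then, with $c_2,C$ depending only on $d,\beta,H,B'$,*
$$
\|\mathsf p_t-\mathsf p_t'\|_{-1}^2\le Ce^{-c_2t}\|\mathsf p_0-\mathsf p_0'\|_{-1}^2+C\int_0^te^{-c_2(t-r)}\|e_r\|^2dr .
$$

**Lemma 4.** *Equation (3.2) has a global smooth solution $\mathsf p^\circ$ with $\mathsf p^\circ_0=\mathsf p_0$. It satisfies*
$$\mathsf p_t^\circ\ge1/B_0,\qquad|\mathsf p_t^\circ-\mathsf p^*|_{2+\alpha}\le B_0e^{-\gamma_0t},$$
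*where $B_0\ge1$, $\gamma_0\in(0,1]$ and $\alpha\in(0,\beta-d/2-2)$ depend only on $d,\beta,H$.*

**Step 3: a priori bounds.** Let $\gamma\in(0,\gamma_0]$ and $m(t)=e^{-\gamma t}$. Let $t_*$ be the supremum of the times up to which the smooth solution exists and satisfies
$$
\mathsf p_t\ge\frac1{2B_0},\qquad|\mathsf p_t-\mathsf p^*|_2\le2B_0\,m(t).\tag{5.3}
$$
Both inequalities are strict at $t=0$, so $t_*>0$. We work on $[0,t_*)$.

The discriminator equation can be written as
$$\tau\partial_tf=(\mathsf p+\mathsf p^*)\big(\tfrac12-\sigma(f)\big)+\tfrac12(\mathsf p^*-\mathsf p).$$
Its right side has the sign of $\log(\mathsf p^*/\mathsf p)-f$, so $|f_t|_0\le C$. Hence every spatial derivative $F$ of $f$ of order $i\in\{0,1,2\}$ satisfies
$$
\tau\partial_tF=-\omega F+O\big(m+|f|_{i-1}+|f|_{i-1}^2\big)
$$
with a coefficient $\omega(t,x)\ge c_0>0$. The terms in $|f|_{i-1}$ are absent for $i=0$. If $\tau\le c_0/4$, induction on $i$ gives $|f_t|_2\le Cm$.

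Introduce the flux $j=\mathsf pv$ and the residual $q=e^{-f}\mathsf p^*-\mathsf p$, which vanishes when the discriminator is optimal. With $a=(1-\sigma)\mathsf p^*$ and $b=\sigma^2\mathsf p$, differentiation gives
$$
\begin{aligned}
\partial_t\mathsf p&=-\operatorname{div}j,&\tau\partial_tf&=\sigma q,\\
\partial_tq&=\operatorname{div}j-\frac a\tau q,&\partial_tj&=-v\operatorname{div}j+\frac b\tau\nabla q+\frac{2\sigma'}\tau qj.
\end{aligned}\tag{5.4}
$$
No derivative of $\mathsf p^*$ appears in (5.4). This allows us to work at exactly the smoothness of $\mathsf p^*$.

Decrease $c_0$ so that $a,b\ge c_0$, and put $\mu(t)=m(t)+\tau^{-1}e^{-c_0t/\tau}$. The bound on $f$, together with (5.3) and the equation for $q$, yields
$$
|f|_2+|q|_2+|v|_1+|j|_1\le Cm,\qquad|q|_0\le C\tau\mu.\tag{5.5}
$$
For $\tau\le c_0/4$, direct integration gives
$$
\int_0^\infty\mu\le C_\gamma,\qquad\int_0^te^{-4\gamma(t-r)}\mu(r)m(r)\,dr\le C_\gamma m(t)^2.\tag{5.6}
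$$
The main estimate is the following; see Appendix A.2.

**Lemma 5.** *There are $c_1,\tau_1>0$, depending only on $d,\beta,H$, such that for $\gamma\le c_1$, $\tau\le\tau_1$ and $t<t_*$,*
$$\|\mathsf p_t-\mathsf p^*\|_\beta+\sqrt\tau\,\|j_t\|_\beta\le C_\gamma m(t).$$

**Step 4: the solution is global.** Let $h=\log(\mathsf p^*/\mathsf p)$ and $F=\Phi(h)-\Phi(f)$. Since $-\mathsf p\,v_h=\mathsf p^*\nabla\log(1+\mathsf p/\mathsf p^*)$, the density $\mathsf p$ solves (3.2) with the extra term $\operatorname{div}e$, where $e=\mathsf p\nabla F$.

We have $q=\mathsf p^*(e^{-f}-e^{-h})$, so (5.5) gives $|F|_0\le C\tau\mu$. Also $|F|_2\le Cm$. Hence
$$\|e\|^2\le C\|F\|\,\|\Delta F\|\le C\tau\mu m .$$
Now fix $\gamma=\min(\gamma_0,c_1,c_2/4)$. Lemma 3 and (5.6) give $\|\mathsf p_t-\mathsf p_t^\circ\|_{-1}\le C\sqrt\tau\,m$. Lemmas 4 and 5 give $|\mathsf p_t-\mathsf p_t^\circ|_{2+\alpha}\le Cm$. By (2.3),
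$$
|\mathsf p_t-\mathsf p_t^\circ|_2\le C\tau^{\vartheta/2}m\le\frac m{4B_0}
$$
for $\tau\le\tau_0$, if $\tau_0$ is small enough. Therefore $\mathsf p_t\ge3/(4B_0)$ and $|\mathsf p_t-\mathsf p^*|_2\le\frac54B_0m$ on $[0,t_*)$. These bounds are strictly stronger than (5.3). The continuation criterion of Step 1 forces $t_*=\infty$.

**Step 5: regularity of the generator.** Constants may now depend on $\tau$. Since $v=j/\mathsf p$ and $\nabla f=v/\sigma$, the bounds in Appendix A.2 give
$$\|\mathsf p_t-\mathsf p^*\|_\beta+\|v_t\|_\beta+\|f_t\|_{\beta+1}\le Cm .$$
Let $\mathcal X_t$ be the flow of $v$, so that $g_t=\mathcal X_t\circ g_0$. For smooth $F$, the function $F_r=F\circ\mathcal X_t\circ\mathcal X_r^{-1}$ solves $\partial_rF_r+v_r\cdot\nabla F_r=0$. By (2.2), $|\frac d{dr}\|F_r\|_\beta|\le C\|v_r\|_\beta\|F_r\|_\beta$. With (5.1), this gives $\|F\circ g_t\|_\beta\le C\|F\|_\beta$ uniformly in $t$.

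Write $G=\nabla g_t$, and recall that $\det G=1/\mathsf p_t\circ g_t\ge1/C$. We obtain
$$
\|\partial_tg_t\|_\beta\le Cm,\qquad\|g_t-\mathrm{id}\|_\beta+\|G^{-1}\|_{\beta-1}+\|\log\det G\|_\beta\le C.
$$

To gain one more derivative, we use a div–curl argument familiar from Lagrangian fluid mechanics. Fix $i$, and put $\mathcal D=\Lambda^{\beta-1}\partial_i$ and $W=(\mathcal DG)G^{-1}$. Then $W\circ g_t^{-1}=\nabla U$ for the periodic field $U=[\mathcal D(g_t-\mathrm{id})]\circ g_t^{-1}$. The identity $\|\nabla U\|^2=\|\operatorname{div}U\|^2+\frac12\|\nabla U-\nabla U^\top\|^2$ gives
$$\|W\|\le C\|\operatorname{tr}W\|+C\|W-W^\top\| .$$

For the trace, apply $\Lambda^{\beta-1}$ to $\partial_i\log\det G=\operatorname{tr}((\partial_iG)G^{-1})$. By (2.2), $\|\operatorname{tr}W\|\le C$.

For the skew part, note that $\Sigma=(\partial_tG)G^{-1}=\nabla v\circ g_t$ is symmetric, because $v$ is a gradient. It satisfies $\|\Sigma\|_{\beta-1}\le Cm$. Since $\beta-1>d/2+1$, (2.2) yields
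$$
\partial_tW=\mathcal D(\Sigma G)G^{-1}-W\Sigma=\mathcal D\Sigma+O_{L_2}(m\|G\|_\beta).
$$
The term $\mathcal D\Sigma$ is symmetric, so it cancels in $\partial_t(W-W^\top)$. Summing over $i$ and using AI,
$$\|\nabla g_t\|_\beta\le C+C\int_0^tm(r)\|\nabla g_r\|_\beta\,dr .$$
Gronwall's inequality completes the proof. ∎

### 5.2 The iterates follow the flow

From now on, constants depend on $d,\beta,H,\tau,A$, and $n$ is large. Put
$$
\varepsilon=M^{-\beta},\qquad\delta=M^{-\nu/2}.
$$
Then
$$
K^d/n\le C\varepsilon^2,\qquad K^s\varepsilon\le C\delta^2,\qquad\delta\le n^{-\kappa}\le1/T.\tag{5.7}
$$

The function $\Pi_M\mathsf p^*$ is a smooth density satisfying A$\mathsf p^*$ with constant $2H$. Let $\bar P$ be its law. Solve (3.1) with this target and initial value $(g_{w_0},f_{\theta_0})$. Denote the solution at time $k/n$ by $(\bar g_k,\bar f_k)$, and its time derivative there by $(\bar g_k',\bar f_k')$. Write $g_k=g_{w_k}$ and $f_k=f_{\theta_k}$, and define
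$$
\tilde g_k=\mathrm{id}+\Pi_M(\bar g_k-\mathrm{id}),\qquad\tilde f_k=\Pi_K\bar f_k,\qquad u_k=g_k-\tilde g_k,\qquad\phi_k=f_k-\tilde f_k .
$$
Theorem 1 and (2.4) give
$$
\|\tilde g_k-\bar g_k\|_1\le C\varepsilon,\qquad\|\tilde g_k-\bar g_k\|_s\le\delta,\qquad\|\tilde f_k-\bar f_k\|_1\le C\varepsilon e^{-\gamma k/n}.\tag{5.8}
$$
Since $\delta\to0$, there is a constant $R$, *independent of $A$*, such that
$$
\|g-\tilde g_k\|_s\le2\delta\ \text{ for some }k\quad\Longrightarrow\quad g\text{ is }R\text{-regular}.\tag{5.9}
$$

The data enter only through the next lemma, proved in Appendix B.3.

**Lemma 6.** *With probability at least $1-n^{-2}$, for all $\phi\in V_K$ and $k\le N$,*
$$
|(P_n-P)\phi|+\big|(P_n-P)[(1-\sigma(\tilde f_k))\phi]\big|\le C\varepsilon\|\phi\|,\qquad P_n\phi^2\le C\|\phi\|^2 .
$$

For the rest of Section 5, we condition on a sample with these properties.

**Proposition 2.** *With probability at least $1-n^{-2}$,*
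$$
\max_{k\le N}\big(\|u_k\|^2+\|\phi_k\|^2\big)+\frac1n\sum_{k<N}\|\phi_k\|^2\le CT\varepsilon^2,\qquad\max_{k\le N}\big(\|u_k\|_s+\|\phi_k\|_s\big)\le\delta .
$$

*Proof.* Let $k_*$ be the first index with $\|u_k\|_s+\|\phi_k\|_s>\delta$. Put
$$E_k=\|u_k\|^2+\tau\|\phi_k\|^2,\qquad\lambda_k=e^{-\gamma k/n}+\delta .$$
Then $E_0=0$ and $\frac1n\sum_{k<N}\lambda_k\le C$. For $k<k_*$, we have $|f_k|_2+|\tilde f_k|_2\le C\lambda_k$. In Steps 1–3, we fix such a $k$.

**Step 1: one step of the algorithm.** In function space, (4.1) reads
$$
g_{k+1}=g_k+\frac1nS_G\Gamma_k,\qquad f_{k+1}=f_k+\frac1{\tau n}S_D\Xi_k,\tag{5.10}
$$
where, with $Z_k=g_k(Y_k)$,
$$
\Gamma_k=v_{f_k}(Z_k)\,\mathsf k_M(Y_k,\cdot),\qquad
\Xi_k=(1-\sigma(f_k(X_{i_k})))\,\mathsf k_K(X_{i_k},\cdot)-\sigma(f_k(Z_k))\,\mathsf k_K(Z_k,\cdot).
$$
Thus $\|\Gamma_k\|\le C\lambda_kK^{d/2}$ and $\|\Xi_k\|\le CK^{d/2}$.

Differentiating (3.1) in time and using Theorem 1 shows that the second time derivatives of the flow are bounded. The errors due to time discretization, to $S_G-I$ and $S_D-I$, and to the squared increments are therefore all $O(K^d/n^2)$. By (5.7),
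$$
E_{k+1}\le E_k+\frac2n\Big[\langle u_k,\Gamma_k-\bar g_k'\rangle+\langle\phi_k,\Xi_k-\tau\bar f_k'\rangle\Big]+\frac{C\varepsilon^2}n .
$$
For a probability measure $\pi$, define
$$
I_\pi(g,f)=\langle u_k,v_f\circ g\rangle+\pi[(1-\sigma(f))\phi_k]-\int(\sigma(f)\phi_k)\circ g .
$$
The bracket equals $I_{P_n}(g_k,f_k)-I_{\bar P}(\bar g_k,\bar f_k)+\xi_k$, where $\xi_k$ is a martingale difference with
$$|\xi_k|\le CK^{d/2}(\lambda_k\|u_k\|+\|\phi_k\|).\tag{5.11}$$

**Step 2: monotonicity.** We use the near-monotonicity of gradients in weakly convex–concave games (cf. Liu et al., 2021). Let $L(g,f)=P_n\log\sigma(f)-\int\Phi(f)\circ g$. Then
$$I_{P_n}=-\partial_gL[u_k]+\partial_fL[\phi_k].$$
The functional $L$ is concave in $f$. For $f\in\{f_k,\tilde f_k\}$, its second derivative in $g$ along $u_k$ is at most $C\lambda_k\|u_k\|^2$ in absolute value. Hence
$$
I_{P_n}(g_k,f_k)\le L(\tilde g_k,f_k)-L(g_k,\tilde f_k)+C\lambda_k\|u_k\|^2 .
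$$
By (5.9) and Lemma 1, $\mathsf p_{\tilde g_k}\ge c$. Since $f_k$ and $\tilde f_k$ are bounded, $L(\tilde g_k,\cdot)$ is strongly concave in $L_2$ on the segment joining them. Expanding at $(\tilde g_k,\tilde f_k)$ gives
$$
L(\tilde g_k,f_k)-L(g_k,\tilde f_k)\le I_{P_n}(\tilde g_k,\tilde f_k)-c\|\phi_k\|^2+C\lambda_k\|u_k\|^2 .
$$
So the nonconvexity in the generator costs only the coefficient $\lambda_k$, whose integral over the training time is bounded.

**Step 3: consistency.** We compare $I_{P_n}(\tilde g_k,\tilde f_k)$ with $I_{\bar P}(\bar g_k,\bar f_k)$ term by term. For the first term, (5.8) gives
$$
\|v_{\tilde f_k}\circ\tilde g_k-v_{\bar f_k}\circ\bar g_k\|\le C\lambda_k\|\tilde g_k-\bar g_k\|+C\|\tilde f_k-\bar f_k\|_1\le C\lambda_k\varepsilon .
$$
The second terms differ by at most $C\varepsilon\|\phi_k\|$, by Lemma 6, (5.8) and $\|\mathsf p^*-\Pi_M\mathsf p^*\|\le C\varepsilon$. The same holds for the third terms, because $\|\mathsf p_{\tilde g_k}-\mathsf p_{\bar g_k}\|\le C\varepsilon$ by Lemma 1.

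Combining Steps 1–3 with Young's inequality, we get, for some $c_3>0$,
$$
E_{k+1}\le E_k+\frac1n\Big(C\lambda_kE_k-2c_3\|\phi_k\|^2+C\varepsilon^2+2\xi_k\Big).\tag{5.12}
$$

**Step 4: the stochastic term.** Suppose that martingale differences satisfy $|\xi_i|\le B_i$ with $B_i$ predictable. By Hoeffding's lemma, $\exp(\eta\sum\xi_i-\frac{\eta^2}2\sum B_i^2)$ is a supermartingale. Apply Ville's maximal inequality to the sequence stopped at $k_*$, with $\eta$ a small multiple of $K^{-d}$. By (5.11), with probability at least $1-n^{-2}$,
$$
2\sum_{i<k}\xi_i\le c_3\sum_{i<k}\big(\lambda_i^2\|u_i\|^2+\|\phi_i\|^2\big)+CK^d\log n\qquad\text{for all }k\le k_* .
$$
Moreover, $K^d\log n/n\le CT\varepsilon^2$. Summing (5.12) and applying the discrete Gronwall inequality gives
$$
E_k+\frac{c_3}n\sum_{i<k}\|\phi_i\|^2\le CT\varepsilon^2\qquad\text{for }k\le\min(k_*,N).
$$
For these $k$, (2.4) and (5.7) imply $\|u_k\|_s+\|\phi_k\|_s\le CK^s\sqrt T\varepsilon\le C\delta^{3/2}<\delta$. Hence $k_*>N$. ∎

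### 5.3 Proof of Theorem 2

Take $A_0=\max(A_1,2/\gamma)$, where $A_1$ is given by Lemma 2 for the constant $R$ in (5.9). We work on the event of Proposition 2.

**Step 1: the iterates.** By (5.9), every $g_k$ is $R$-regular. Lemma 1 and (5.8) give $|\mathsf p_{g_k}-\mathsf p_{\bar g_k}|_0\le C\delta$. Theorem 1 gives $|\mathsf p_{\bar g_k}-\Pi_M\mathsf p^*|_0\le Ce^{-\gamma k/n}$, and $|\Pi_M\mathsf p^*-\mathsf p^*|_0\le C\delta$. This proves (i).

Passing directly from $\|u_k\|$ to the density would lose a factor $M$. To avoid this loss in (ii), we sum the discriminator updates.

Let $\operatorname{av}$ denote the average over $N/2\le k<N$, and let $\hat g=g_{\widehat w}=\operatorname{av}g_k$. For $k\ge N/2$, we have $e^{-\gamma k/n}\le1/n$. Theorem 1 and Proposition 2 therefore give
$$
\|f_k\|+\|g_k-\tilde g_N\|\le C\sqrt T\varepsilon\quad(N/2\le k\le N),\qquad\operatorname{av}\|f_k\|^2\le C\varepsilon^2.\tag{5.13}
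$$
They also give $\|\hat g-\tilde g_N\|_s\le2\delta$, so $\hat g$ is $R$-regular.

**Step 2: low frequencies.** By (5.10),
$$\tau(f_N-f_{N/2})=\frac T2\,S_D\operatorname{av}\Xi_k .$$
Hence $\|\operatorname{av}\Xi_k\|\le C\varepsilon$ by (5.13).

Let $\bar\Xi_k$ be the conditional mean of $\Xi_k$ given the past. The coordinates of $\Xi_k$ in the real Fourier basis are bounded by $2\sqrt2$. By Azuma's inequality and a union bound, outside a further event of probability $n^{-2}$,
$$\|\operatorname{av}(\Xi_k-\bar\Xi_k)\|^2\le\frac{CK^d\log n}N\le C\varepsilon^2 .$$
Thus $\|\operatorname{av}\bar\Xi_k\|\le C\varepsilon$.

Let $\phi\in V_K$ with $\|\phi\|=1$. Since $|\sigma(f)-\frac12|\le|f|/4$, the Cauchy–Schwarz inequality, Lemma 6 and (i) give
$$
\Big|\langle\bar\Xi_k,\phi\rangle-\frac12\Big(P_n\phi-\int\phi\circ g_k\Big)\Big|\le C\|f_k\| .
$$
Averaging, and using (5.13) and Lemma 6, we obtain $|P\phi-\operatorname{av}\int\phi\circ g_k|\le C\varepsilon$.

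Next, expand $\phi(g_k(y))$ around $\hat g(y)$. The linear term averages to zero, so
$$
\Big|\operatorname{av}\int\phi\circ g_k-\int\phi\circ\hat g\Big|\le C|\phi|_2\operatorname{av}\|g_k-\hat g\|^2\le CK^sT\varepsilon^2\le C\varepsilon .
$$
Taking the supremum over $\phi$ yields $\|\Pi_K(\mathsf p_{\hat g}-\mathsf p^*)\|\le C\varepsilon$.

**Step 3: final bound.** Lemma 2 gives $\|\mathsf p_{\hat g}-\Pi_K\mathsf p_{\hat g}\|\le\varepsilon$, and (2.4) gives $\|\mathsf p^*-\Pi_K\mathsf p^*\|\le C\varepsilon$. Hence $\|\mathsf p_{\hat g}-\mathsf p^*\|\le C\varepsilon$. The JS bound follows from (2.1) and $\mathsf p^*\ge1/H$. We have discarded three events, each of probability at most $n^{-2}$. ∎

*Proof of Corollary 1.* The algorithm uses $n'T\le n$ observations. At each step, the observation has conditional law $P$. Sections 5.2 and 5.3 therefore apply with $n'$ in place of $n$ and $P$ in place of $P_n$, for which Lemma 6 is trivial. ∎

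## 6 Conclusion and future directions

For smooth positive densities on the torus, the unmodified GAN loss and plain stochastic gradient steps produce a minimax optimal estimator. The regularity of the generator, which earlier statistical analyses imposed, is here a consequence of training with a sufficiently fast discriminator.

Several questions remain open. Our bounds on the nonconvexity require two bounded derivatives of the discriminator, which is the source of the condition $\beta>d/2+2$. We do not treat boundaries, vanishing densities or trained hidden layers, and we do not track the dependence of the constants on $d$ and $H$. Finally, Step 2 of Section 5.2 uses the zero-sum structure, so the non-saturating generator loss would need a different argument.

## Appendix A. Estimates for the population dynamics

### A.1 Proofs of Lemmas 3 and 4

*Lemma 3.* Let $\zeta$ solve $-\operatorname{div}(\mathsf p^*\nabla\zeta)=\mathsf p-\mathsf p'$. Then $\|\nabla\zeta\|\asymp\|\mathsf p-\mathsf p'\|_{-1}$. Integration by parts gives
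$$
\frac12\frac d{dt}\int\mathsf p^*|\nabla\zeta|^2=-\int(\mathsf p-\mathsf p')\log\frac{\mathsf p^*+\mathsf p}{\mathsf p^*+\mathsf p'}-\langle e,\nabla\zeta\rangle .
$$
The integral on the right is at least $c\|\mathsf p-\mathsf p'\|^2\ge c'\|\nabla\zeta\|^2$. Young's and Gronwall's inequalities give the claim. ∎

*Lemma 4.* The ratio $\rho=\mathsf p^\circ/\mathsf p^*$ solves
$$\partial_t\rho=\operatorname{div}\Big(\frac{\nabla\rho}{1+\rho}\Big)+\frac{\nabla\log\mathsf p^*\cdot\nabla\rho}{1+\rho}.$$
The maximum principle gives $1/C\le\rho\le C$, so the equation is uniformly parabolic. By Sobolev embedding, $\rho_0$ and $\log\mathsf p^*$ are bounded in $C^{2+\alpha'}$ for some $\alpha'>0$.

The De Giorgi–Nash estimate, applied on unit time intervals, bounds a parabolic Hölder norm of $\rho$ uniformly in time. The function $U=\log(1+\rho)$ solves
$$\partial_tU=(1+\rho)^{-1}\big(\Delta U+\nabla\log\mathsf p^*\cdot\nabla U\big),$$
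a linear equation with uniformly Hölder coefficients. Schauder's estimate gives $\sup_t|U_t|_{2+2\alpha}\le C$ for some small $\alpha>0$. These bounds also give global existence; see Ladyzhenskaya et al. (1968, Chapters III–V).

Lemma 3 with $\mathsf p'=\mathsf p^*$ and $e=0$ shows that $\|\mathsf p_t^\circ-\mathsf p^*\|_{-1}$ decays exponentially. By (2.3), so does $|\mathsf p_t^\circ-\mathsf p^*|_{2+\alpha}$. ∎

### A.2 Proof of Lemma 5

We add a cross term to the hyperbolic energy, as in the theory of partially dissipative systems (Shizuta and Kawashima, 1985; Coulombel and Goudon, 2007). The data are not small here, and the integrability of $\mu$ takes the place of smallness.

Assume $\tau\le\min(1,c_0/4)$. Put
$$
z=e^{-f}-1,\qquad\mathcal N=\|z\|_\beta+\|q\|_\beta+\sqrt\tau\|j\|_\beta,\qquad\mathcal R=\mu\mathcal N^2+\mu m .
$$
We shall prove that $\mathcal N\le C_\gamma m$. This suffices, since $\mathsf p-\mathsf p^*=\mathsf p^*z-q$.

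By (2.2), every smooth function of $(f,\mathsf p,\mathsf p^*)$ used below has $H^\beta$ norm at most $C(1+\mathcal N)$ and $C^2$ norm at most $C$. By (5.5),
$$
\big(m^2+\tau^{-1}|q|_0^2\big)(1+\mathcal N)^2\le C\mathcal R,\qquad\|v\|_\beta\le C\|j\|_\beta+Cm(1+\mathcal N).\tag{A.1}
$$

**Step 1: the hyperbolic energy.** Let $Q=\Lambda^\beta q$ and $J=\Lambda^\beta j$. Applying $\Lambda^\beta$ to (5.4) gives
$$\partial_tQ=\operatorname{div}J+R_1,\qquad\partial_tJ=-v\operatorname{div}J+\frac b\tau\nabla Q+R_2,$$
where
$$
\tau R_1=-\Lambda^\beta(aq),\qquad\tau R_2=-\tau[\Lambda^\beta,v]\operatorname{div}j+[\Lambda^\beta,b]\nabla q+2\Lambda^\beta(\sigma'qj).
$$
The unknown $Z=J+vQ$ symmetrizes the system:
$$
\partial_tQ=\operatorname{div}Z-\operatorname{div}(vQ)+R_1,\qquad\partial_tZ=\frac b\tau\nabla Q+R_3,\qquad R_3=R_2+vR_1+(\partial_tv)Q .
$$
Let $\mathcal E_1=\frac12\|Q\|^2+\frac\tau2\int|Z|^2/b$, which is comparable to $\|q\|_\beta^2+\tau\|j\|_\beta^2$. The terms $\langle Q,\operatorname{div}Z\rangle$ and $\langle Z,\nabla Q\rangle$ cancel, so
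$$
\mathcal E_1'=\langle Q,R_1\rangle-\frac12\int Q^2\operatorname{div}v+\tau\langle Z/b,R_3\rangle+\frac\tau2\int|Z|^2\partial_t(1/b).
$$

For the first term, (2.2), (2.3) and (A.1) give
$$
\langle Q,R_1\rangle\le-\frac{c_0}\tau\|q\|_\beta^2+\frac C\tau\|q\|_\beta\big(\|q\|_{\beta-1}+(1+\mathcal N)|q|_0\big)\le-\frac c\tau\|q\|_\beta^2+C\mathcal R .
$$
The second term is at most $C\|q\|_\beta^2$. The fourth is at most $C\mu\mathcal N^2$, because $|\partial_t\mathsf p|_0+|\partial_tf|_0\le C\mu$.

For the third term, note that $\tau\partial_tv=\nabla(\sigma^2q)$ is bounded. Applying (2.2), (5.5) and (A.1) to each part of $R_3$ yields
$$
\tau\|R_3\|\le C\big(\tau\mu\|j\|_\beta+\|q\|_\beta+m(1+\mathcal N)\big).
$$
Also $\|Z\|\le\|j\|_\beta+C\|q\|_\beta$. Thus, for any $\epsilon'>0$,
$$
\mathcal E_1'\le-\frac c\tau\|q\|_\beta^2+\epsilon'\|j\|_\beta^2+C_{\epsilon'}\big(\|q\|_\beta^2+\mathcal R\big).\tag{A.2}
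$$

**Step 2: the parabolic energy.** Let $\mathcal E_2=\frac12\|z\|_\beta^2-\langle z,q/\mathsf p^*\rangle_\beta$ and $\rho=\mathsf p/\mathsf p^*=1+z-q/\mathsf p^*$. Then
$$\mathcal E_2'=\langle z,\partial_t\rho\rangle_\beta-\langle\partial_tz,q/\mathsf p^*\rangle_\beta .$$
Since $\tau\partial_tz=-(1-\sigma)q$, the last term is at most $C\tau^{-1}\|q\|_\beta^2+C\mathcal R$ in absolute value.

For the first term, write $j=-\omega\nabla z$ with $\omega=\mathsf p\sigma e^f\ge c$. Then
$$
\partial_t\rho=-\frac\omega{\mathsf p^*}\Lambda^2z+\frac{\omega z+\nabla\omega\cdot\nabla z}{\mathsf p^*}.
$$
By (2.2) with $r=\beta-1$ and $|z|_2\le Cm$,
$$
\Big\|\Lambda^{\beta-1}\partial_t\rho+\frac\omega{\mathsf p^*}\Lambda^{\beta+1}z\Big\|\le C\|z\|_\beta+Cm(1+\mathcal N).
$$
Pairing with $\Lambda^{\beta+1}z$ and using (2.3), we get $\langle z,\partial_t\rho\rangle_\beta\le-c\|z\|_{\beta+1}^2+C\mathcal R$. Moreover, $\|j\|_\beta\le C\|z\|_{\beta+1}+Cm(1+\mathcal N)$. Therefore
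$$
\mathcal E_2'\le-c\big(\|z\|_{\beta+1}^2+\|j\|_\beta^2\big)+\frac C\tau\|q\|_\beta^2+C\mathcal R.\tag{A.3}
$$

**Step 3: final bound.** Let $\mathcal E=\mathcal E_1+\epsilon\mathcal E_2$. Choose $\epsilon$ so small that $\mathcal E\asymp\mathcal N^2$ and that (A.2) absorbs the term $\epsilon C\tau^{-1}\|q\|_\beta^2$. Next choose $\epsilon'$ so that (A.3) absorbs $\epsilon'\|j\|_\beta^2$. Finally choose $\tau_1$ so that $C_{\epsilon'}\|q\|_\beta^2$ is absorbed for $\tau\le\tau_1$. We obtain
$$\mathcal E'\le-4c_1\mathcal E+C\mu\mathcal E+C\mu m,$$
with constants independent of $\gamma$ and $\tau$. By AI and (5.1), $\mathcal E(0)\le C$. For $\gamma\le c_1$, Gronwall's inequality and (5.6) give $\mathcal E\le C_\gamma m^2$. ∎

## Appendix B. Proofs of the auxiliary results

### B.1 Proof of Lemma 1

An $R$-regular generator is bounded in $C^2$, and its inverse is Lipschitz. Its density is therefore Lipschitz and bounded above and below. Consequently,
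$$
|(\mathsf p_g-\mathsf p_{g'})\circ g|\le\Big|\frac1{\det\nabla g}-\frac1{\det\nabla g'}\Big|+|\mathsf p_{g'}\circ g'-\mathsf p_{g'}\circ g|\le C|\nabla g-\nabla g'|+C|g-g'| .
$$
Take the supremum for one bound. Square, integrate and change variables for the other. ∎

### B.2 Proof of Lemma 2

We bound the Fourier coefficients of $\mathsf p_g$ by deforming the contour of integration. Write $g(y)=y+\sum_{|l|_\infty\le M}U_le^{2\pi\mathrm il\cdot y}$, which is an entire function. Since $s>d/2+2$, we have $\sum_l|l|^2|U_l|\le C$.

Fix $k\in\mathbb Z^d\setminus\{0\}$, and let $\xi(y)=\nabla g(y)^\top k/|k|$. Then $c\le|\xi|\le C$ and $|\nabla\xi|\le C$. For small real $\zeta$, a change of variables gives
$$
\widehat{\mathsf p_g}(k)=\int e^{-2\pi\mathrm ik\cdot g(y)}dy=\int e^{-2\pi\mathrm ik\cdot g(y+\zeta\xi(y))}\det(I+\zeta\nabla\xi(y))\,dy .
$$
The right side is entire in $\zeta$, so the identity also holds for $\zeta=-\mathrm ir$ with $r>0$.

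The inequality $|e^u-1-u|\le|u|^2e^{|u|}$ gives
$$
|g(y-\mathrm ir\xi)-g(y)+\mathrm ir\nabla g(y)\xi|\le Cr^2e^{C_1Mr}.
$$
Take $r=\log M/(2C_1M)$, so that $re^{C_1Mr}=r\sqrt M\to0$. For large $M$,
$$\operatorname{Im}\big(k\cdot g(y-\mathrm ir\xi)\big)=-r|k|\big(|\xi|^2+o(1)\big)\le-cr|k| .$$
Hence $|\widehat{\mathsf p_g}(k)|\le C\exp(-c|k|\log M/M)$. It follows that
$$
\|\mathsf p_g-\Pi_K\mathsf p_g\|^2\le CM^{-cA_1}\sum_ke^{-c|k|/M}\le CM^{d-cA_1}.
$$
This is at most $M^{-2\beta}$ if $cA_1\ge2\beta+d+1$ and $M$ is large. ∎

### B.3 Proof of Lemma 6

Let $D=\dim V_{2K}$. Since $2\beta>d$, we have $D^2\le n$ for large $n$. Let $\chi$ be either $1$ or one of the functions $1-\sigma(\tilde f_k)$; these do not depend on the data.

For $\phi\in V_{2K}$ with $\|\phi\|=1$, we have $|\chi\phi|_0\le\sqrt D$ and $P(\chi\phi)^2\le C$. By Bernstein's inequality, with probability at least $1-2e^{-3D}$,
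$$|(P_n-P)(\chi\phi)|\le C\sqrt{D/n}+CD^{3/2}/n\le C\varepsilon .$$
Take a union bound over $\chi$ and over a $1/2$-net of the unit sphere with at most $5^D$ points. By linearity, the bound extends to the whole sphere with twice the constant. The failure probability is at most $2(N+2)5^De^{-3D}\le n^{-2}$.

For the last claim, let $\phi\in V_K$. Then $\phi^2\in V_{2K}$ and $\|\phi^2\|\le CK^{d/2}\|\phi\|^2$. Thus
$$P_n\phi^2\le P\phi^2+C\varepsilon K^{d/2}\|\phi\|^2\le C\|\phi\|^2 .\qquad∎$$

## Appendix C. Proof of Proposition 1

We follow the method of Lax (1964). Constants may depend on $\tau$. Suppose that a global smooth solution exists for every smooth $g_0$. It then solves (5.2).

With $\omega=\sigma^2/\tau$, the principal part for $(\mathsf p,v)$ has the matrix $\begin{pmatrix}v&\mathsf p\\\omega&0\end{pmatrix}$. Its eigenvalues $\lambda_-<0<\lambda_+$ solve $\lambda^2-v\lambda-\omega\mathsf p=0$. The right eigenvectors are $(\lambda_\pm,\omega)$, and the left ones are $(\lambda_\pm,\mathsf p)$. The derivative of $\lambda_+$ along its right eigenvector is $2\omega\lambda_+/(2\lambda_+-v)\ne0$.

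Near the equilibrium $(\mathsf p,v,\psi)=(1,0,\log2)$, choose Riemann invariants $r_\pm(\mathsf p,v,\psi)$ whose gradients in $(\mathsf p,v)$ are left eigenvectors. Then $(r_+,r_-,\psi)$ are coordinates on a compact box $\mathcal O$ around the equilibrium. Write $\partial_\pm=\partial/\partial r_\pm$, and choose the sign of $r_+$ so that $\partial_+\lambda_+\ge c$ on $\mathcal O$.

Let $D_\pm=\partial_t+\lambda_\pm\partial_x$. Since $\partial_x\psi=v$ and $\partial_t\psi=\Psi/\tau$, both $D_\pm\psi$ and $F_\pm:=D_\pm r_\pm$ are smooth functions of the state. There is thus a time $t_1>0$ before which all smooth solutions starting uniformly close to the equilibrium remain in $\mathcal O$. This time does not depend on the derivatives of the data.

Put $u=\partial_xr_+$. For $t\le t_1$,
$$
D_+u=-(\partial_+\lambda_+)u^2+(\partial_-F_+-u\,\partial_-\lambda_+)\,\partial_xr_-+O(1+|u|),\qquad
D_+r_-=(\lambda_+-\lambda_-)\partial_xr_-+O(1).
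$$
Choose smooth functions $h_1,h_2$ on $\mathcal O$ with
$$(\lambda_+-\lambda_-)\partial_-h_1=\partial_-\lambda_+,\qquad(\lambda_+-\lambda_-)\partial_-h_2=-e^{h_1}\partial_-F_+ .$$
For $y=e^{h_1}u+h_2$, the terms containing $\partial_xr_-$ cancel, and
$$D_+y\le-cy^2+C .$$

Take $f_0=0$ and let $g_0$ generate the density $\mathsf p_0=1+\epsilon\sin(2\pi lx)$, with $\epsilon$ small and fixed. Since $\partial r_+/\partial\mathsf p\ne0$, we have $\min_xy(0,x)\to-\infty$ as $l\to\infty$. For large $l$, the last inequality forces $y$ to reach $-\infty$ along a characteristic before time $t_1$. This contradicts smoothness. ∎
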